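\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\title[The degree of a singularity]{An elementary proof of the degree bound for singularities of smooth maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a $C^{r+2}$ map on a disk, whose $r$-jet is transverse to a closed Whitney stratified set $W$. Lerario and Stecconi showed that the singularity $j^rf^{-1}(W)$ is isotopic to that of a polynomial map of degree
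\[
O\left(\frac{\|f\|_{C^{r+2}}}{\dist_{C^{r+1}}(f,\Delta_W)}\right),
\]
where $\Delta_W$ is the set of non-transverse maps. Their proof rests on Thom's first isotopy lemma and on a theorem of simultaneous approximation. We give a short proof that quotes neither. The isotopy is the flow of a continuous vector field, obtained by solving one linear system, and no Thom--Mather control data are needed. We also show that, although the isotopy consists of diffeomorphisms in the usual examples, for a general $W$ only homeomorphisms are possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The degree of a type--$W$ singularity}
This note concerns the following question: how large must the degree of a polynomial map be, if it is to reproduce a given singularity of a smooth map?

Fix a closed disk $D\subset\R^n$ and a closed Whitney stratified set $W\subseteq J^r(D,\R^k)$. The \emph{type--$W$ singularity} of $f:D\to\R^k$ is the set $j^rf^{-1}(W)$. Zero sets, solution sets of inequalities and critical loci are all of this form. We write $j^rf\pitchfork W$ when $j^rf$ and its restriction to $\de D$ are transverse to every stratum. The maps for which this fails form the \emph{discriminant} $\Delta_W\subset C^{r+1}(D,\R^k)$.

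An \emph{isotopy} of $D$ is a continuous family of homeomorphisms $\varphi_t:D\to D$, $t\in[0,1]$, starting at the identity. We call a stratification \emph{smoothly spanned} if every vector tangent to a stratum extends to a local $C^\infty$ vector field of the ambient space that is tangent to all strata. Our aim is to prove the main theorem of Lerario and Stecconi \cite[Theorem 1]{LS}, in the following form.

\begin{theorem}\label{thm:main}
There is a constant $c(r,D)$ with the following property. Let $W\subseteq J^r(D,\R^k)$ be closed and Whitney stratified, and let $f\in C^{r+2}(D,\R^k)$ satisfy $j^rf\pitchfork W$. Then $\dist_{C^{r+1}}(f,\Delta_W)>0$, and there are a polynomial map $p=(p_1,\dots,p_k)$ and an isotopy $\varphi_t$ of $D$ such that
\begin{equation}\label{eq:main}
\deg(p_i)\le c(r,D)\,\frac{\|f\|_{C^{r+2}}}{\dist_{C^{r+1}}(f,\Delta_W)}
\qquad\text{and}\qquad
\varphi_1\big(j^rf^{-1}(W)\big)=j^rp^{-1}(W).
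\end{equation}
For each stratum $X$, the map $\varphi_t$ sends $j^rf^{-1}(X)$ onto its image by a $C^1$ diffeomorphism. If the stratification is smoothly spanned, the $\varphi_t$ can be taken to be $C^1$ diffeomorphisms of $D$.
\end{theorem}

In \cite{LS} the set $W$ is semialgebraic, and the quotient in \eqref{eq:main} is replaced by its maximum with $r+1$. Neither is needed here.

Two points in the wording of \cite{LS} need care. First, isotopies are defined there as families of diffeomorphisms, but they are obtained from Thom's lemma, which gives homeomorphisms that are differentiable along the strata. \emph{With diffeomorphisms of $D$ the statement is false for general semialgebraic $W$}, whatever the degree (Example \ref{ex:diffeo}). Second, only Whitney's condition (a) is recalled there, while Thom's lemma also requires (b). Under (a) alone the statement is false even for homeomorphisms (Example \ref{ex:b}). We therefore give ``Whitney stratified'' its standard meaning, with both conditions.

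Theorem \ref{thm:main} does give diffeomorphisms for all the examples in the introduction of \cite{LS}, since their natural stratifications are smoothly spanned. For a submanifold this is clear. For a polyhedral cone stratified by its faces, use constant fields. For singular matrices stratified by rank, use the fields $M\mapsto L_1M+ML_2$.

\subsection{Isotopies without control data}
The proof in \cite{LS} follows a plan that goes back to Seifert \cite{Seifert}: choose $p$ so near to $f$ that the segment joining them misses $\Delta_W$, and move the singularity along this segment. We keep this plan. In \cite{LS} the two steps are delegated to the approximation theorem of Bagby, Bos and Levenberg \cite{BBL} and to Thom's first isotopy lemma \cite{Thom}. On a disk, the first step takes only one convolution (Lemma \ref{lem:jackson}). The difficulty lies in the second, which is the following form of Thom's lemma.

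\begin{theorem}\label{thm:isotopy}
Let $\Omega\subseteq\R^N$ be open and Whitney stratified. Let $F:D\times[0,1]\to\Omega$ be of class $C^2$, and suppose that $F_t=F(\cdot,t)$ and $F_t|_{\de D}$ are transverse to all strata, for all $t$. Then there is an isotopy $\varphi_t$ of $D$ that restricts, for every stratum $X$, to $C^1$ diffeomorphisms $F_0^{-1}(X)\to F_t^{-1}(X)$. If the stratification is smoothly spanned, the $\varphi_t$ can be taken to be $C^1$ diffeomorphisms of $D$.
\end{theorem}

The classical route to this statement \cite{Mather,GWPL} is long. One pulls the stratification back and checks Whitney's conditions. One then constructs \emph{control data}: tubular neighborhoods $(\pi_X,\rho_X)$ of all the strata, adjusted by induction so that $\pi_X\pi_Y=\pi_X$, $\rho_X\pi_Y=\rho_X$, and the $\pi_X$ preserve $t$. One lifts $\de_t$ to a field that respects all the $\pi_X$ and $\rho_X$. This field may be discontinuous, and a further argument with the control data shows that its flow is continuous.

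Our proof has none of these steps. It relies on the fact that \emph{a continuous vector field with unique trajectories has a continuous flow}. For a field that is smooth on each stratum, uniqueness holds as soon as trajectories cannot change stratum. For this it is enough that, near each stratum, the field preserve the Euclidean distance to it. That condition is local and linear, and asks for no compatibility between different strata. One short induction produces enough such fields (Lemma \ref{lem:fields}), and linear algebra transfers them to the disk.

The only outside results used to prove Theorems \ref{thm:main} and \ref{thm:isotopy} are the smoothness of the nearest point projection onto a submanifold, partitions of unity, the Arzel\`a--Ascoli theorem, and the basic theorems on ordinary differential equations.

\subsection{Related work}
Preserving a distance to each stratum is one of Mather's two control conditions \cite{Mather}. That controlled fields can be chosen continuous is due to Shiota \cite{Shiota}, Bekka \cite{Bekka} and du Plessis \cite{dP}; see also Murolo and Trotman \cite{MT}. These are the results closest to Lemma \ref{lem:fields}, and we do not claim that the existence of such fields is new. There, continuity is obtained in addition to the control conditions. Our point is that it can replace the compatible tubular neighborhoods, and that it then becomes easy to achieve. Continuous stratified approximations of a radial field also appear in Nguyen and Valette \cite{NV}, who obtain them from \cite{dP}. Verdier's proof of the isotopy lemma \cite{Verdier} avoids control data too, but it assumes his condition (w), which is stronger than (b) for real semialgebraic strata.

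The passage from uniqueness to continuous dependence is classical \cite[Chapters II and V]{Hartman}, and equation \eqref{eq:homological} is an instance of the homotopy method of Thom and Moser. Lemma \ref{lem:jackson} combines Jackson's kernel \cite{Jackson} with Hestenes' reflection \cite{Hestenes} in the standard way. For developments of \cite{LS} in other directions, see \cite{Yomdin,BLT}.

\section{Preliminaries}

\subsection{Jets}
We take $D=\{x\in\R^n:|x|\le R\}$ and write $j^rf(x)=\big(x,(\de^\alpha f(x))_{|\alpha|\le r}\big)$, so that $J^r(D,\R^k)=D\times\R^q\subset\R^N$. The norms are those of \cite{LS}:
\[
\|f\|_{C^\ell}=\max_{x\in D}\Big(\sum_{|\alpha|\le\ell}|\de^\alpha f(x)|^2\Big)^{1/2}.
\]

\subsection{Whitney stratifications}
Let $\Omega\subseteq\R^N$ be open. A \emph{Whitney stratification} of a closed subset of $\Omega$ is a locally finite partition into $C^\infty$ submanifolds with the following property. Let $X\ne Y$ be strata, and let $x_i\in X$ and $y_i\in Y$ both tend to $x\in X$. If $T_{y_i}Y\to\tau$ and $(y_i-x_i)/|y_i-x_i|\to u$, then
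\[
\text{(a)}\quad T_xX\subseteq\tau,\qquad\qquad\text{(b)}\quad u\in\tau.
\]
We always add the complement of the closed set as an open stratum, so that all of $\Omega$ is stratified. We write $T_y$ for the tangent space at $y$ to the stratum through $y$.

A Whitney stratified set $W\subseteq D\times\R^q$ is the trace on $D\times \R^q$ of a closed Whitney stratified subset of an open set $\Omega\supset D\times\R^q$. For instance, $D\times\{0\}$ is a single stratum. Remark \ref{rem:boundary} treats the other usual convention at the boundary.

On a neighborhood of a stratum $X$, the nearest point projection $\pi_X$ is smooth. There the function $\rho_X=\dist(\cdot,X)^2$ vanishes exactly on $X$, and $\nabla\rho_X(y)=2(y-\pi_X(y))$. Off $X$ we put $\nu_X=\nabla\rho_X/|\nabla\rho_X|$. As $y\notin X$ tends to $x\in X$, we have
\begin{equation}\label{eq:whitney}
\dist(w,T_y)\to0\quad\text{for all } w\in T_x,
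\qquad\qquad
\dist(\nu_X(y),T_y)\to0.
\end{equation}
To see this, pass to a sequence $y_i$ in a single stratum along which $T_{y_i}$ and $\nu_X(y_i)$ converge, and apply (a) and (b) with $x_i=\pi_X(y_i)$. The limit $\tau$ contains both $T_x$ and a unit vector normal to it. Hence \emph{all other strata that meet a small neighborhood of $x$ have larger dimension than $X$}.

\subsection{The discriminant}
The matrix $P(x)=R^2I-xx^T$ is invertible for $|x|<R$, and has image $T_x\de D$ for $|x|=R$. So, for a $C^1$ map $G:D\to\Omega$, the maps $G$ and $G|_{\de D}$ are transverse to all strata exactly when
\begin{equation}\label{eq:transv}
\im\big(d_xG\,P(x)\big)+T_{G(x)}=\R^N\qquad\text{for all }x\in D.
\end{equation}
The next lemma is the well-known openness of transversality. It uses only condition (a).

\begin{lemma}\label{lem:closed}
The set $\Delta_W$ is closed in $C^{r+1}(D,\R^k)$.
\end{lemma}
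\begin{proof}
Let $g_i\in\Delta_W$ tend to $g$. Choose $x_i\in D$ and a unit vector $u_i$ orthogonal to the left side of \eqref{eq:transv} for $j^rg_i$ at $x_i$. We may assume that $x_i\to x$ and $u_i\to u$. Then $u$ is orthogonal to $\im(d_x(j^rg)P(x))$ by continuity, and to $T_{j^rg(x)}$ by the first limit in \eqref{eq:whitney}, which also holds for $y\in X$. So $g\in\Delta_W$.
\end{proof}

\subsection{Admissible vector fields}
\begin{definition}
A map on an open set $U\subseteq\Omega$ is \emph{regular} if it is continuous and its restriction to each stratum is $C^\infty$. A regular field $e:U\to\R^N$ is \emph{admissible} if, for every stratum $X$,
\[
\langle e,\nabla\rho_X\rangle=0\quad\text{on some neighborhood of }X\cap U.
\]
\end{definition}

Admissibility is a local property. It is preserved by locally finite sums and by multiplication by regular functions. In particular, admissible fields can be cut off, and glued by smooth partitions of unity.

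\begin{lemma}\label{lem:fields}
For every $x\in\Omega$ and $w\in T_x$ there is an admissible field $e$ on $\Omega$ with $e(x)=w$.
\end{lemma}
\begin{proof}
It suffices to construct $e$ near $x$. We use induction on the codimension of the stratum $X$ through $x$. If $X$ is open, take $e\equiv w$.

Otherwise, let $U$ be a small ball around $x$ on which $\pi_X$ is smooth and which meets, apart from $X$, only strata of larger dimension. The lemma then holds at the points of the open set $U^*=U\setminus X$. Put $\nu=\nu_X$, and let $\xi(y)$ be the orthogonal projection of $w$ onto $T_{\pi_X(y)}$. The field $\xi$ is smooth on $U$, with $\xi(x)=w$, and $\langle\xi,\nu\rangle=0$ on $U^*$.

We first approximate $\xi$ and $\nu$ by admissible fields on $U^*$. Let $\eta$ be either of them. By \eqref{eq:whitney}, the quantity
\[
\e(y)=\dist(\eta(y),T_y)+\dist(y,X),\qquad y\in U^*,
\]
tends to $0$ as $y$ tends to any point of $X\cap U$. For each $y\in U^*$, the induction gives an admissible field $e_y$ whose value at $y$ is the orthogonal projection of $\eta(y)$ onto $T_y$. By continuity, $|e_y-\eta|<\e(y)$ on an open ball $B_y\subseteq U^*$ centered at $y$, which we take of radius at most $\frac12\dist(y,X)$. Glue the $e_y$ by a partition of unity on $U^*$ subordinate to these balls, and call $\tilde\eta$ the resulting admissible field. If $z\in B_y$ and $x'\in X\cap U$, then $|y-z|\le\frac12|y-x'|$, so $|y-x'|\le2|z-x'|$. Therefore
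\begin{equation}\label{eq:close}
|\tilde\eta(z)-\eta(z)|\le\sup\big\{\e(y):y\in U^*,\ |y-x'|\le2|z-x'|\big\}\longrightarrow0\quad\text{as }z\to x'.
\end{equation}

Now we correct $\tilde\xi$ by a multiple of $\tilde\nu$. By \eqref{eq:close} we can shrink $U$ so that $\langle\tilde\nu,\nu\rangle>\frac12$ on $U^*$. Define
\[
e=\tilde\xi-\frac{\langle\tilde\xi,\nu\rangle}{\langle\tilde\nu,\nu\rangle}\,\tilde\nu\quad\text{on }U^*,
\qquad\qquad
e=\xi\quad\text{on }X\cap U.
\]
The quotient is a regular function on $U^*$, so $e$ is admissible there. By \eqref{eq:close} and $\langle\xi,\nu\rangle=0$, the difference $e-\xi$ tends to $0$ at every point of $X\cap U$, so $e$ is regular on $U$. Finally $\langle e,\nu\rangle=0$ on $U^*$, so $\langle e,\nabla\rho_X\rangle=0$ on $U$. Thus $e$ is admissible on $U$, and $e(x)=w$.
\end{proof}

\section{Isotopy and polynomial approximation}

\subsection{Proof of Theorem \ref{thm:isotopy}}
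We claim that there is a matrix $E=(e_1,\dots,e_\ell)$, whose columns are admissible fields on $\Omega$, such that the $N\times(n+\ell)$ matrix
\[
A(x,t)=\big(\,d_xF_t\,P(x)\ \big|\ -E(F(x,t))\,\big)
\]
has rank $N$ on all of $D\times[0,1]$. Indeed, by \eqref{eq:transv} and Lemma \ref{lem:fields}, finitely many fields achieve this at any given point. By continuity they achieve it nearby, and $D\times[0,1]$ is compact. Define continuous maps $b$, $\lambda$, $v$, with values in $\R^n$, $\R^\ell$, $\R^n$, by
\begin{equation}\label{eq:v}
\begin{pmatrix}b\\ \lambda\end{pmatrix}=-A^T(AA^T)^{-1}\de_tF,\qquad v=Pb.
\end{equation}
Then $v$ is tangent to $\de D$, and multiplying the first equation by $A$ gives
\begin{equation}\label{eq:homological}
\de_tF+d_xF_t\,v=\sum_{i=1}^\ell\lambda_i\,(e_i\circ F).
\end{equation}
We show that the equation $\dot x=v(x,t)$ defines the required isotopy.

\smallskip
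\emph{Solutions exist.} Extend $v$ by $v(x,t)=v(Rx/|x|,t)$ for $|x|>R$. The extension is bounded and continuous. By Peano's theorem, through each point of $D\times[0,1]$ there passes a solution defined on $[0,1]$. It stays in $D$, because $\langle v,x\rangle=0$ for $|x|\ge R$.

\smallskip
\emph{Solutions do not change stratum.} Given a solution, put $\gamma(t)=F(x(t),t)$. By \eqref{eq:homological},
\begin{equation}\label{eq:gamma}
\dot\gamma(t)=\sum_i\lambda_i(x(t),t)\,e_i(\gamma(t)).
\end{equation}
Suppose that $\gamma(t_0)\in X$. As the $e_i$ are admissible, $\rho_X\circ\gamma$ has zero derivative near $t_0$, so $\gamma(t)\in X$ near $t_0$. The sets $\gamma^{-1}(X)$ are thus open. They partition $[0,1]$, so one of them is the whole interval.

\smallskip
\emph{Solutions are unique.} On $F^{-1}(X)$ we have $E\circ F=E\circ\pi_X\circ F$. The right side is $C^2$ near $F^{-1}(X)$, because $E|_X$ is smooth. Substituting it in \eqref{eq:v} gives a $C^1$ field $v_X$, defined near $F^{-1}(X)$ and equal to $v$ on that set. If two solutions agree at some time, their graphs lie in the same $F^{-1}(X)$. Both then solve $\dot x=v_X(x,t)$, so they coincide.

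\smallskip
\emph{The flow is an isotopy.} Let $t\mapsto\varphi_t(x)$ be the solution with $\varphi_0(x)=x$, and let $x_i\to x$. The curves $t\mapsto\varphi_t(x_i)$ are uniformly Lipschitz. Since $v$ is continuous, the limit of any uniformly convergent subsequence satisfies $y(t)=x+\int_0^tv(y(s),s)\,ds$, so it is $\varphi_t(x)$. By the Arzel\`a--Ascoli theorem, $\varphi_t(x_i)\to\varphi_t(x)$ uniformly in $t$. Hence $\varphi$ is jointly continuous. Exactly one solution passes through each point of $D\times[0,1]$, so each $\varphi_t$ is a bijection of the compact set $D$, and thus a homeomorphism. It maps $F_0^{-1}(X)$ onto $F_t^{-1}(X)$. On $F_0^{-1}(X)$ it agrees with the flow of $v_X$, so this restriction is a $C^1$ diffeomorphism.

\smallskip
If the stratification is smoothly spanned, take instead for the $e_i$ smooth fields tangent to all strata. Then $v$ is $C^1$, so its flow consists of $C^1$ diffeomorphisms of $D$. Viewed as an equation for $\gamma$, \eqref{eq:gamma} now has unique solutions and can be solved locally within each stratum. So $\gamma$ again stays in one stratum. \qed

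\subsection{Proof of Theorem \ref{thm:main}}
It remains to construct the polynomial.

\begin{lemma}\label{lem:jackson}
There is a constant $a=a(r,D)>0$ such that, for every $f\in C^{r+2}(D,\R^k)$ and every odd $m\ge1$, some polynomial map $p$ of degree at most $4n(m-1)$ satisfies
\[
\|f-p\|_{C^{r+1}}\le\frac am\,\|f\|_{C^{r+2}}.
\]
\end{lemma}
\begin{proof}
After rescaling, $R=\frac14$. Let $\beta_1,\dots,\beta_{r+3}$ solve the Vandermonde system $\sum_j\beta_j(-j)^i=1$, $0\le i\le r+2$. Extend $f$ across $\de D$ by
\[
f\big((R+s)\theta\big)=\sum_j\beta_j\,f\big((R-js)\theta\big),\qquad|\theta|=1,\quad0<s<\tfrac{R}{r+3}.
\]
The derivatives of order at most $r+2$ match at $s=0$. Multiplying by a fixed cutoff function, we get an extension $g\in C^{r+2}(\R^n,\R^k)$ of $f$, supported in $\{|x|\le\frac12\}$. Its $C^{r+2}$ norm on $\R^n$ is at most $C\|f\|_{C^{r+2}}$, with $C=C(r,n)$.

Since $m$ is odd, $S(t)=\sin(m\arcsin t)/t$ is a polynomial of degree $m-1$. It satisfies $|S(t)|\le\min\{m,1/|t|\}$ on $[-1,1]$, and $S(t)\ge2m/\pi$ for $|t|\le1/m$. Hence
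\[
\int_{-1}^1S^4\,dt\ge2\Big(\frac2\pi\Big)^4m^3,\qquad\int_{-1}^1|t|\,S^4\,dt\le2m^2.
\]
Let $K(u)$ be the multiple of $\prod_iS(u_i)^4$ with integral $1$ on $Q=[-1,1]^n$. Then $K\ge0$ and $\int_Q|u_i|K(u)\,du\le7/m$ for each $i$. The convolution
\[
p(x)=\int_{\R^n}g(y)K(x-y)\,dy
\]
is a polynomial map of degree at most $4n(m-1)$. Write $Jg=(\de^\alpha g)_{|\alpha|\le r+1}$. Derivatives commute with convolution, and for $x\in D$ the map $u\mapsto g(x-u)$ is supported in $Q$. So, for $x\in D$,
\[
|Jp(x)-Jf(x)|\le\int_Q|Jg(x-u)-Jg(x)|\,K(u)\,du\le C\|f\|_{C^{r+2}}\sum_{i=1}^n\int_Q|u_i|K(u)\,du.
\]
The right side is at most $7nC\|f\|_{C^{r+2}}/m$.
\end{proof}

Let $f$ be as in Theorem \ref{thm:main}. By Lemma \ref{lem:closed}, $\delta=\dist_{C^{r+1}}(f,\Delta_W)$ is positive. Put $\kappa=\|f\|_{C^{r+2}}/\delta$, with $\kappa=0$ if $\Delta_W$ is empty. Let $m$ be the least odd integer greater than $a\kappa$. Either $m=1$, or $m-1\le2(m-2)\le2a\kappa$. In both cases Lemma \ref{lem:jackson} gives a polynomial map $p$ with
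\[
\deg(p_i)\le8na\,\kappa\qquad\text{and}\qquad\|f-p\|_{C^{r+1}}<\delta.
\]
None of the maps $f_t=(1-t)f+tp$, $t\in[0,1]$, lies in $\Delta_W$. Theorem \ref{thm:isotopy}, applied to the $C^2$ map $F(x,t)=j^rf_t(x)$, gives the isotopy. This proves Theorem \ref{thm:main} with $c(r,D)=8na$. \qed

\begin{remark}\label{rem:boundary}
Instead of letting the strata continue past $H=\de D\times\R^q$, one may cut them along $H$. Each stratum of $W$ is then contained in $H$ or disjoint from it, and the transversality of $j^rf|_{\de D}$ is read inside $H$. The same proof applies. Take $\Omega=\R^N$, add the strata $H\setminus W$ and $\R^N\setminus(W\cup H)$, and replace $P$ by the identity. Transversality is again expressed by \eqref{eq:transv}, and we only need to check that $v$ is tangent to $\de D$. An admissible field $e$ is tangent to the strata, since $\langle e(y+su),u\rangle=0$ for $u\perp T_y$ and small $s>0$. So the right side of \eqref{eq:homological} is tangent to $H$ when $x\in\de D$, and for $F=j^rf_t$ its $\R^n$ component is $v$.
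\end{remark}

\appendix
\section{Two counterexamples}
These examples justify the reading of \cite[Theorem 1]{LS} adopted in the Introduction, and are not used in the proofs above. They adapt two well-known examples of Whitney: sheets through a line with varying cross-ratios \cite{Whitney}, and the Whitney cusp. In both, $r=0$ and $D$ is the unit disk of $\R^3$, with coordinates $(x,y,z)$. We use the following fact: if $G$ is transverse to a stratum $X$, then so is $G|_{\de D}$ exactly when $G^{-1}(X)$ is transverse to $\de D$.

\begin{example}[Diffeomorphisms cannot be required in general]\label{ex:diffeo}
In $D\times\R^2$, with fiber coordinates $(a,b)$, let
\[
W=\big\{xy\,(y-x)\,\big(y-(2+a^2)x\big)\,\big(y+(1+b^2)x\big)=0\big\}.
\]
This is a union of five smooth hypersurfaces, any two of which meet exactly in $X=\{x=y=0\}$. So $\{X,W\setminus X\}$ is a Whitney stratification. Let $f(x,y,z)=(z,e^z)$ and $Z=j^0f^{-1}(W)$. The image of $d(j^0f)$ contains $\de_x$ and $\de_y$, so $j^0f$ is transverse to both strata. Their preimages are the $z$-axis and a surface tangent to the field $(x,y,0)$, and both are transverse to $\de D$. Thus $j^0f\pitchfork W$.

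For $V\subseteq D$, let $\Gamma(V)$ be the set of pairs $(\lambda,\mu)$, with $0,1,\lambda,\mu$ distinct, such that the tangent cone of $V$ at some point of $V\setminus\de D$ is linearly equivalent to
\[
\{xy(y-x)(y-\lambda x)(y-\mu x)=0\}\subset\R^3.
\]
The set $\Gamma(V)$ does not change when a $C^1$ diffeomorphism of $D$ is applied to $V$. By the Tarski--Seidenberg theorem, it is semialgebraic if $V$ is.

Off the axis, $Z$ is smooth. At $(0,0,z)$, $|z|<1$, its tangent cone consists of five planes through the axis, with slopes $\infty$, $0$, $1$, $2+z^2$ and $-1-e^{2z}$. The pair $(\lambda,\mu)$ is given by cross-ratios once the planes are ordered. So $\Gamma(Z)$ is a finite union of smoothly parametrized curves, and has empty interior. If it were semialgebraic, it would lie in an algebraic curve. But it contains the arc $(2+z^2,-1-e^{2z})$, on which no nonzero polynomial vanishes. Hence no $C^1$ diffeomorphism of $D$ takes $Z$ to a semialgebraic set, such as $j^0p^{-1}(W)$ with $p$ polynomial.
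\end{example}

\begin{example}[Condition (a) is not enough]\label{ex:b}
In $D\times\R$, with fiber coordinate $a$, let $W$ be the zero set of $h=y^2-x^2(a^2-x)$. Take the strata $X=\{x=y=0\}$ and $Y=W\setminus X$. On $Y$ we have $x\ne0$. With $s=y/x$ we get $a^2=x+s^2$ and
\[
(h_x,h_y,h_z,h_a)=x\,(x-2s^2,\ 2s,\ 0,\ -2ax).
\]
The quantity $M=|x-2s^2|+|s|$ is positive on $Y$, so $(h_x,h_y)\ne0$ and $Y$ is smooth. Condition (a) says that $ax/M\to0$ as we approach a point of $X$. If $a\to a_0\ne0$, this holds because $x\to0$ and $|s|\to|a_0|$. If $a\to0$, then $s\to0$, and it holds because eventually $|x|\le M$.

The zero function is transverse to $W$ as in the previous example, now using the field $(2x,3y,0)$. Since Lemma \ref{lem:closed} needs only (a), the function $f=\e\,e^{-1/z^2}\sin(1/z)$ satisfies $j^0f\pitchfork W$ for small $\e>0$. Let $Z=j^0f^{-1}(W)$. The set
\[
\big\{(x,y,z)\in D:\ x>0,\ y^2<x^2(f^2-x)\big\}
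\]
is open and closed in $D\setminus Z$. Its projection to the $z$-axis is $\{|z|<1,\ f\ne0\}$, which has infinitely many components. So $D\setminus Z$ has infinitely many components, and no homeomorphism of $D$ takes $Z$ to a semialgebraic set.
\end{example}

\end{document}
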